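\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\EA}{E(\mathcal A)}
\newcommand{\EB}{E(\mathcal B)}
\newcommand{\R}{\mathbb R}
\newcommand{\tphi}{\tilde\phi}

\begin{document}
\title[Sequential isomorphisms]{Sequential isomorphisms between the sets of $C^*$-algebra and JB-algebra effects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 47B49, 46L05, 46L70}

\begin{abstract}
We determine all sequential isomorphisms between the sets of effects
of two arbitrary JB-algebras, and in particular of two arbitrary
$C^*$-algebras. Neither a unit nor any continuity is assumed. Each
such map is, in a unique way, a Jordan isomorphism followed by a
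central power map, and we characterize the exponents which occur. It
follows that all sequential isomorphisms onto the effects of a
$C^*$-algebra extend to Jordan *-isomorphisms exactly when that
algebra has no nonzero commutative closed ideal.
\end{abstract}
\maketitle

\section{Introduction and Statement of the Results}

A yes-no measurement on a quantum system, sharp or not, is represented
by an effect, that is, by an operator between $0$ and $1$. Gudder and
Nagy \cite{GudNag} proposed the sequential product
$a\circ b=a^{1/2}ba^{1/2}$ as a model for measuring first $a$ and then
$b$. This paper concerns the bijections which preserve that product,
and the question of how much of the surrounding algebra they
determine.

For the effects on a Hilbert space of dimension at least three, these
maps are implemented by unitary or antiunitary operators \cite{GudGre}.
Moln\'ar \cite{Mol03} treated all von Neumann algebras. He showed that
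a sequential isomorphism is the direct sum of a *-isomorphism, a
*-antiisomorphism and a multiplicative bijection between the effects
of the commutative summands. Multiplicative bijections between the
effects of commutative unital $C^*$-algebras were then described by
Marovt \cite{Mar} for first countable spectra and by Araujo \cite{Ara}
in general. On a dense open set they have the form
$f\mapsto f(\mu(\cdot))^{p(\cdot)}$ with a homeomorphism $\mu$, and
Araujo discovered that the exponent $p$ may tend to $0$ or to $\infty$
outside that set.

The theorems of Moln\'ar and Araujo are the closest predecessors of
ours. There is also related work on the order structure. Mori
\cite{Mor} studied order isomorphisms between effects of von Neumann
algebras. El Khatiri \cite{ElK} recently proved that, for
$AW^*$-algebras without a commutative summand, those which fix $1/2$
extend to Jordan *-isomorphisms. Positively homogeneous order
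isomorphisms between open cones are linear by a theorem of Sch\"affer
\cite{Sch}, and Hatori and Oi \cite{HatOi} carried this over to the
positive cones of non-unital $C^*$-algebras.

We are not aware of an earlier description of sequential isomorphisms
for general $C^*$-algebras, even unital ones. The proof in
\cite{Mol03} rests on projections, on the type decomposition and on
the solution of the Mackey--Gleason problem, none of which is
available there. Moreover, a sequential isomorphism need not be
continuous or homogeneous, and it need not preserve norms or
invertibility. We solve the problem for all $C^*$-algebras, unital or
not. In fact we work with JB-algebras, including the exceptional ones;
for the close connection between sequential products and Jordan
algebras see \cite{Wet}.

Let us fix the terminology. Our reference for JB-algebras is
\cite{HOS}. The basic example is the self-adjoint part of a
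$C^*$-algebra with the symmetrized product. From now on juxtaposition
denotes the Jordan product, and $U_ab=2a(ab)-a^2b$. For a JB-algebra
$\A$ with positive cone $\A^+$ we put
\[
\EA=\{a\in\A^+:\|a\|\le 1\},\qquad a\circ b=U_{a^{1/2}}b .
\]
A \emph{sequential isomorphism} is a bijection $\phi:\EA\to\EB$ with
\[
\phi(a\circ b)=\phi(a)\circ\phi(b)\qquad (a,b\in\EA).
\]
Every Jordan isomorphism restricts to such a map.

To describe the other examples, regard $\B$ as a subalgebra of the
JBW-algebra $\B^{**}$, whose unit is denoted by $1$, and extend the
states of $\B$ normally to $\B^{**}$. Let $\Gamma(\B)$ be the algebra
of all central elements $z$ of $\B^{**}$ with $z\B\subset\B$. If $\B$
is unital, this is just its center. An \emph{exponent} on $\B$ is a
$[0,\infty]$-valued function on the pure states of $\B$ of the form
\[
p(\sigma)=-\log\sigma(z),\qquad\text{where } z\in E(\Gamma(\B)).
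\]
A pure state $\sigma$ is \emph{regular} for $p$ if
$0<p(\sigma)<\infty$. Let $\Omega=\Omega(\B)$ be the locally compact,
possibly empty, space of all characters of $\B$ (nonzero Jordan
homomorphisms into $\R$) with the weak* topology. Characters are pure
states, and we write $\Omega_p$ for the set of regular ones. We call
$p$ \emph{admissible} if the following conditions hold.
\begin{itemize}
\item[(E1)] $p(\sigma)=1$ for every pure state $\sigma$ which is not a
character.
\item[(E2)] $\Omega_p$ is dense in $\Omega$, and every bounded
continuous real function on $\Omega_p$ extends continuously to
$\Omega$.
\item[(E3)] For every sequence $(K_n)$ of compact subsets of $\Omega$,
the set
\[
\bigcup_{n\ge1}\{\chi\in K_n:|\log p(\chi)|\ge n\}
\]
is relatively compact in $\Omega$.
\end{itemize}
Both (E2) and (E3) hold when $\log p$ is bounded. For unital $\B$,
condition (E3) is void and (E2) says that $\Omega=\beta\Omega_p$, which
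is the condition found by Araujo in the commutative case.

\begin{theorem}\label{T:main}
Let $\A,\B$ be JB-algebras, not necessarily unital.
\begin{itemize}
\item[(i)] Let $p$ be an admissible exponent on $\B$. For each
$b\in\EB$ there is exactly one $b^p\in\EB$ such that
\[
\sigma(b^p)=\sigma(b)^{p(\sigma)}
\]
for all regular pure states $\sigma$. The map $b\mapsto b^p$ is a
sequential automorphism of $\EB$, and all the differences $b^p-b$ lie
in an associative closed ideal of $\B$.
\item[(ii)] A map $\phi:\EA\to\EB$ is a sequential isomorphism if and
only if there are a Jordan isomorphism $J:\A\to\B$ and an admissible
exponent $p$ on $\B$ such that
\[
\phi(a)=J(a)^p\qquad(a\in\EA).
\]
The pair $(J,p)$ is uniquely determined by $\phi$.
\end{itemize}
\end{theorem}

In particular, the sequential product on the effects determines a
JB-algebra up to isomorphism. In a von Neumann algebra every
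commutative ideal lies in the commutative direct summand, and a Jordan
*-isomorphism between von Neumann algebras splits into a *-isomorphism
and a *-antiisomorphism. Thus Theorem~\ref{T:main} contains the
theorem of \cite{Mol03}.

For $C^*$-algebras the nonlinear part cannot in general be split off.
Consider the continuous functions from $[-1,1]$ to $M_2(\mathbb C)$
which are scalar on $[-1,0]$. This algebra has no nontrivial direct
summand, yet the formula $\phi(a)(t)=a(t)^{1+\max\{-t,0\}}$ defines a
nonlinear sequential automorphism of its effects. The exponent
$p(n)=n$ illustrates the remaining conditions. On $\ell^\infty$ it is
admissible and gives a discontinuous automorphism, while on $c_0$ it
violates only (E3) and gives a map which is not onto.

The exact criterion for linearity is as follows.

\begin{corollary}\label{C:lin}
Let $\B$ be a JB-algebra.
\begin{itemize}
\item[(i)] A sequential isomorphism $\phi:\EA\to\EB$ extends to a
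Jordan isomorphism if and only if there is a $\lambda\in\,]0,1[$ such
that $\phi(\lambda a)=\lambda\phi(a)$ for all $a\in\EA$.
\item[(ii)] Every sequential isomorphism onto $\EB$ extends to a
Jordan isomorphism if and only if $\B$ has no nonzero associative
closed ideal.
\end{itemize}
\end{corollary}

\begin{corollary}\label{C:cstar}
Let $\phi$ be a sequential isomorphism between the effects of two
$C^*$-algebras. If one of them has no nonzero commutative closed
ideal, then $\phi$ extends to a Jordan *-isomorphism. If one of them
is prime and of dimension greater than one, then $\phi$ extends to a
*-isomorphism or to a *-antiisomorphism.
\end{corollary}

This covers all simple $C^*$-algebras other than $\mathbb C$, and also
algebras with many characters, such as the Toeplitz algebra. Finally,
discontinuity occurs only in nonseparable algebras.

\begin{corollary}\label{C:cont}
If $\B$ is separable or, more generally, $\Omega(\B)$ is first
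countable, then every sequential isomorphism onto $\EB$ is uniformly
norm continuous, and its exponent is bounded away from $0$ and
$\infty$.
\end{corollary}

\section{Proofs}

We collect the standard facts which will be used; see \cite{HOS} for
(F1)--(F4). The notation $x\circ y$ is used for all positive
$x,y\in\A^{**}$.

\begin{itemize}
\item[(F1)] The product of $\A^{**}$ is separately weak* continuous,
and each $U_x$ is positive and weak* continuous. By the Shirshov--Cohn
theorem, the JB-algebra generated by $1$ and two elements is a Jordan
algebra of self-adjoint operators. Hence $\|x\circ y\|=\|y\circ x\|$
for $x,y\ge0$. For effects $x,y$ we have $x\circ y\le x$, and
$x\circ y=0$ implies $x+y\le1$. The JB-algebra generated by $1$, one
arbitrary element and one central element is associative, hence of the
form $C(K,\R)$.
\item[(F2)] $\A$ has an increasing approximate identity $(u_\alpha)$
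in $\EA$. It satisfies $u_\alpha\to1$ in the weak* topology and
$U_{u_\alpha^{1/2}}a\to a$ in norm for every $a\in\A$.
\item[(F3)] Pure states determine the norm and the order of $\A$, and
the norm of a nonzero positive element is attained at a pure state. A
state $\sigma$ is pure exactly when every positive functional below it
is a multiple of it. In that case $\sigma(zx)=\sigma(z)\sigma(x)$ for
all $x\in\A^{**}$ and all central $z\in\A^{**}$.
\item[(F4)] Homomorphisms of JB-algebras have closed range. Hence, by
the Stone--Weierstrass theorem, the Gelfand map $b\mapsto\hat b$,
$\hat b(\chi)=\chi(b)$, takes $\B$ onto $C_0(\Omega)$ (real-valued
functions). By the functional calculus it takes $\EB$ onto
$E(C_0(\Omega))$.
\item[(F5)] A unital surjective linear isometry between unital
JB-algebras is a Jordan isomorphism \cite[Theorem 4]{WriYou}.
\end{itemize}

We first need a way of recognizing pure states from order and
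homogeneity alone. Call $r:\A^+\to[0,\infty[$ a \emph{directed gauge}
if it is increasing and positively homogeneous, $r(a)\le\|a\|$ for all
$a\in\A^+$, and the set $\{a\in\A^+:r(a)<1\}$ is upward directed. The
two parts of the next result adapt classical arguments of Choquet
theory, on envelopes at extreme points and on caps of cones
\cite{Alf}.

\begin{proposition}\label{P:gauge}
\begin{itemize}
\item[(i)] The restriction of a pure state to $\A^+$ is a directed
gauge.
\item[(ii)] If $r$ is a directed gauge and $r(a)>0$, then there are a
pure state $\tau$ and a number $c>0$ such that $c\tau\le r$ on $\A^+$
and $c\tau(a)=r(a)$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $\sigma$ be pure, and let $a_1,a_2\in\A^+$ satisfy
$\sigma(a_j)<1$. The formula
\[
N(x_1,x_2)=\inf\{\sigma(v):v\in\A^+,\ v\ge x_1,\ v\ge x_2\}
\]
defines a finite sublinear functional on $\A\times\A$. By the
Hahn--Banach theorem there are linear functionals $\psi_1,\psi_2$ with
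$\psi_1(x_1)+\psi_2(x_2)\le N(x_1,x_2)$ everywhere and with equality at
$(a_1,a_2)$. For $x\ge0$ we have $N(-x,0)=N(0,-x)=0$ and
$N(x,x)=\sigma(x)$. So $\psi_1,\psi_2$ are positive and
$\psi_1+\psi_2\le\sigma$. By purity, $\psi_j=t_j\sigma$ with $t_j\ge0$
and $t_1+t_2\le1$. Hence $N(a_1,a_2)<1$, as required.

(ii) If $r(a_j)<s_j$ for $j=1,2$, choose $v\ge a_1/s_1,\,a_2/s_2$ with
$r(v)<1$. Then $a_1+a_2\le(s_1+s_2)v$, which shows that $r$ is
subadditive. Consequently
\[
x\longmapsto\inf\{r(v):v\in\A^+,\ v\ge x\}
\]
is a sublinear extension of $r$ to $\A$. The linear functionals below
it form the weak* compact convex set $S$ of all positive functionals
dominated by $r$ on $\A^+$. By the Hahn--Banach and Krein--Milman
theorems, some extreme point $\psi$ of $S$ satisfies $\psi(a)=r(a)>0$.

For a positive functional $\omega$ put
$\nu(\omega)=\sup\{\omega(v):v\in\A^+,\ r(v)<1\}$. Then
$S=\{\omega\ge0:\nu(\omega)\le1\}$, and $\nu(\omega)>0$ unless
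$\omega=0$. By directedness, $\nu$ is additive. As $\psi$ is a nonzero
extreme point, $\nu(\psi)=1$. If $\psi=\psi_1+\psi_2$ with nonzero
positive $\psi_j$, then $\psi$ is a proper convex combination of the
elements $\psi_j/\nu(\psi_j)$ of $S$, so both of them equal $\psi$.
Thus $\psi$ is a multiple of a pure state.
\end{proof}

The plan is the following. We begin with the power maps, for which the
problem is commutative. Given a sequential isomorphism, we then extend
it to the central multipliers, and this yields both its exponent and
the preservation of order. Proposition~\ref{P:gauge} next shows that
it acts as a power along every regular pure state. Finally we prove
that this power is $1$ except at characters, and recover $J$ by an
explicit limit formula.

Here is the commutative part. For compact $\Omega$ it is essentially
contained in \cite{Ara}.

\begin{proposition}\label{P:comm}
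Let $\Omega$ be a locally compact Hausdorff space and let
$p:\Omega\to[0,\infty]$ be continuous, with
$\Omega_p=\{0<p<\infty\}$ dense in $\Omega$. Then {\rm(E2)} and
{\rm(E3)} hold if and only if, for every $f\in E(C_0(\Omega))$, the
functions $f^p$ and $f^{1/p}$ on $\Omega_p$ extend to elements of
$C_0(\Omega)$.
\end{proposition}

\begin{proof}
All conditions are symmetric in $p$ and $1/p$. Assume (E2) and (E3).
Then $f^p$ has a continuous extension $F$ to $\Omega$. Let
$0<\varepsilon<1$ and consider the compact sets
$K_n=\{f\ge\varepsilon^{e^{n+1}}\}$, $n\ge0$. Suppose that
$\chi\in\Omega_p$ and $F(\chi)>\varepsilon$. If $p(\chi)>e^{-1}$, then
$\chi\in K_0$. Otherwise $e^{-n-1}<p(\chi)\le e^{-n}$ for some $n\ge1$,
and then $\chi\in K_n$ and $|\log p(\chi)|\ge n$. By (E3), the set
$\{F>\varepsilon\}\cap\Omega_p$ is relatively compact. It is dense in
$\{F>\varepsilon\}$, so $F\in C_0(\Omega)$.

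Conversely, assume the extension property. To get (E2), it suffices to
show that every continuous $g:\Omega_p\to[1/2,1]$ has a limit at every
$\chi\in\Omega\setminus\Omega_p$. By symmetry let $p(\chi)=\infty$.
Choose $h\in E(C_0(\Omega))$ with support in $\{p>1\}$ and equal to $1$
on a neighborhood $V$ of $\chi$. Put $f=hg^{1/p}$ on $\Omega_p$ and
$f=h$ elsewhere. Since $2^{-1/p}\le g^{1/p}\le1$, the function $f$ is
continuous and belongs to $E(C_0(\Omega))$. On $V\cap\Omega_p$ we have
$g=f^p$, so the limit exists.

For (E3), let $K_n$ be compact and choose $h_n\in E(C_0(\Omega))$ equal
to $1$ on an open set $V_n\supset K_n$. Then
$f=\sup_{n\ge1}\exp(-e^{n-1})h_n$ belongs to $E(C_0(\Omega))$. Let
$F\in C_0(\Omega)$ extend $f^p$. On the open set
$V_n\cap\{p<e^{1-n}\}$ we have $F\ge e^{-1}$ at the points of
$\Omega_p$, hence everywhere. So all the sets $K_n\cap\{p\le e^{-n}\}$
lie in the compact set $\{F\ge e^{-1}\}$. The same argument applies to
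$1/p$.
\end{proof}

Let $p$ be an exponent on $\B$, given by $z$. It is continuous on
$\Omega$, because $\chi(z)=\chi(zb)/\chi(b)$ whenever $\chi(b)\ne0$.
Let $\I_p$ be the norm closure of $(z-e^{-1})\B$. This is an ideal of
$\B$, annihilated by each pure state $\sigma$ with $p(\sigma)=1$.

\begin{lemma}\label{L:ideal}
If $p$ satisfies {\rm(E1)}, then the Gelfand map takes $\I_p$
isometrically onto the set of functions in $C_0(\Omega)$ which vanish
wherever $p=1$. In particular, $\I_p$ is associative.
\end{lemma}

\begin{proof}
Every pure state outside $\Omega$ vanishes on $\I_p$, so the map is
isometric by (F3). By (F4) its range is the closure of
$(e^{-p}-e^{-1})C_0(\Omega)$, which is the stated set.
\end{proof}

\begin{proposition}\label{P:power}
Assertion {\rm(i)} of Theorem~\ref{T:main} holds.
\end{proposition}

\begin{proof}
By (E1) and the density of $\Omega_p$, the regular pure states separate
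the points of $\B$. This gives uniqueness.

Let $b\in\EB$ and let $F\in E(C_0(\Omega))$ be the extension of
$\hat b^{\,p}$ provided by Proposition~\ref{P:comm}. The function
$F-\hat b$ vanishes wherever $p=1$, so it equals $\hat d$ for some
$d\in\I_p$. Put $b^p=b+d$. Then $\chi(b^p)=F(\chi)$ for
$\chi\in\Omega$, and $\sigma(b^p)=\sigma(b)$ for all other pure states
$\sigma$. Thus $b^p$ is an effect with the required values. The same
construction with $\hat b^{\,1/p}$ gives the inverse of $b\mapsto b^p$.

Let $a,b\in\EB$ and $x=(a\circ b)^p-a^p\circ b^p$. The power map is the
identity modulo $\I_p$, and the quotient map onto $\B/\I_p$ preserves
the sequential product. Hence $x\in\I_p$. Also, $\chi(x)=0$ for
$\chi\in\Omega_p$, since $\chi(a\circ b)=\chi(a)\chi(b)$. So all
regular pure states vanish at $x$, and $x=0$.
\end{proof}

From here until the proof of Theorem~\ref{T:main}, we fix a sequential
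isomorphism $\phi:\EA\to\EB$. Everything proved for $\phi$ applies to
$\phi^{-1}$ as well. Note that $\phi(0)=0$, since $0$ is the only
absorbing element, and that $\phi(a^n)=\phi(a)^n$, since
$a^{n+1}=a\circ a^n$.

\begin{lemma}\label{L:center}
There is a unique map $\tphi:E(\Gamma(\A))\to E(\Gamma(\B))$ with
\[
\phi(fa)=\tphi(f)\phi(a)\qquad(f\in E(\Gamma(\A)),\ a\in\EA).
\]
It is a multiplicative bijection.
\end{lemma}

\begin{proof}
Fix $f$ and put $T(b)=\phi(f\phi^{-1}(b))$ for $b\in\EB$. Since
$(fa)\circ a'=a\circ(fa')$ for $a,a'\in\EA$, we have
\[
T(b)\circ c=b\circ T(c)\qquad(b,c\in\EB).
\]
Let $(u_\alpha)$ be an approximate identity of $\B$ as in (F2). Taking
$c=u_\alpha$ gives $T(b)\circ u_\alpha\le b$, so $T(b)\le b$. Taking
$b=u_\alpha$ gives $T(u_\alpha)\circ c\to T(c)$. Thus $T$ is a pointwise
limit of restrictions of linear contractions. It therefore extends to
a linear contraction of $\B$, again denoted by $T$, and both $T$ and
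$\mathrm{id}-T$ are positive.

Such operators are known to be central multiplications; we recall the
argument. We have $0\le T^{**}x\le x$ for all positive $x\in\B^{**}$.
Put $g=T^{**}1$. If $\pi$ is a projection, then $T^{**}\pi$ lies in
$U_\pi\B^{**}$ and $T^{**}(1-\pi)$ lies in $U_{1-\pi}\B^{**}$. Hence
their sum $g$ operator commutes with $\pi$, and $g\pi=T^{**}\pi$. The
projections span a norm dense subspace of $\B^{**}$, so $g$ is central
and $T^{**}x=gx$ for all $x$. Thus $g\in E(\Gamma(\B))$, and we set
$\tphi(f)=g$.

An element of $\Gamma(\B)$ is determined by its action on $\EB$. This
gives uniqueness and multiplicativity, and shows that the map
associated with $\phi^{-1}$ is the inverse of $\tphi$.
\end{proof}

The next proof tests order by norms of products. Tests of this kind
are familiar from Moln\'ar's work on positive definite cones; see, for
instance, \cite{Mol19}.

\begin{lemma}\label{L:order}
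For $a,b\in\EA$ we have $a\le b$ if and only if $\phi(a)\le\phi(b)$.
\end{lemma}

\begin{proof}
First we show that in any JB-algebra, for effects $a,b$,
\begin{equation}\label{E:test}
a\le b\iff\|c\circ a\|\le\|c\circ b\|\ \text{ for every effect } c.
\end{equation}
The forward implication is clear. Assume the right side. By (F1) and
scaling, $\|a\circ c\|\le\|b\circ c\|$ for all $c\in\A^+$. Let
$\varepsilon>0$, $h=(b+\varepsilon)^{-1}\in\A+\R1$ and
$c_\alpha=h\circ u_\alpha\in\A^+$. Then
$b\circ c_\alpha\le b\circ h\le1$, so $a\circ c_\alpha\le1$. In the
weak* limit we get $a\circ h\le1$. By (F1), $h\circ a\le1$, that is,
$a\le b+\varepsilon$. This proves \eqref{E:test}.

Next we claim that
\begin{equation}\label{E:norm}
a\le b\ \Longrightarrow\ \|\phi(a)\|\le\|\phi(b)\|\qquad(a,b\in\EA).
\end{equation}
We may assume that $t=\|\phi(b)\|>0$. Put $f=\tphi^{-1}(t1)$. Then
$b=f\phi^{-1}(\phi(b)/t)\le f$, so $a\le f$. Fix $n\in\mathbb N$. On
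the triangle $0\le x\le y\le1$, the functions
$x^{n+1}(y+\varepsilon)^{-n}$ converge uniformly as
$\varepsilon\downarrow0$, by Dini's theorem. Hence the elements
$(f+\varepsilon)^{-n}a^{n+1}$ of $\EA$ converge in norm to some
$c_n\in\EA$, and $a^{n+1}=f^nc_n$. It follows that
$\phi(a)^{n+1}=t^n\phi(c_n)$, so $\|\phi(a)\|\le t^{n/(n+1)}$. Letting
$n\to\infty$ we obtain \eqref{E:norm}.

Now let $a\le b$ and $c\in\EA$. Applying \eqref{E:norm} to
$c\circ a\le c\circ b$ gives
$\|\phi(c)\circ\phi(a)\|\le\|\phi(c)\circ\phi(b)\|$. As $\phi$ is onto,
\eqref{E:test} yields $\phi(a)\le\phi(b)$. The converse follows by
using $\phi^{-1}$.
\end{proof}

We now define exponents $p$ on $\B$ and $q$ on $\A$ by
\[
z=\tphi(e^{-1}1),\quad p(\sigma)=-\log\sigma(z),\qquad
w=\tphi^{-1}(e^{-1}1),\quad q(\tau)=-\log\tau(w).
\]
A \emph{regular state} will mean a pure state of $\B$ regular for $p$,
or a pure state of $\A$ regular for $q$.

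\begin{lemma}\label{L:norming}
The regular states determine the norm and the order of $\B$.
\end{lemma}

\begin{proof}
Let $d\in\EB$. If $zd=0$ or $zd=d$, then $e^{-1}\phi^{-1}(d)$ equals
$0$ or $\phi^{-1}(d)$, respectively, and in both cases $d=0$. Hence
$k=z(1-z)$ satisfies $kd\ne0$ for all nonzero $d\in\B^+$.

It suffices to prove that if $b\in\B$, $m\ge0$ and $\sigma(b)\le m$ for
all regular $\sigma$, then $b\le m1$. Otherwise the positive part $d$
of $b-m1$ is a nonzero element of $\B^+$. Take a pure state $\sigma$
with $\sigma(kd)=\|kd\|>0$. On the algebra $C(K,\R)$ generated by
$1,k,b$, it is a probability measure carried by the set where $kd$ is
maximal. On that set $k>0$ and $b>m$. Hence $\sigma(k)>0$, which means
that $\sigma$ is regular, and $\sigma(b)>m$. This is a contradiction.
\end{proof}

\begin{lemma}\label{L:rho}
Let $\sigma$ be a regular state of $\B$. Then
\[
\rho(a)=\sigma(\phi(a))^{1/p(\sigma)}\qquad(a\in\EA)
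\]
extends to a directed gauge on $\A^+$.
\end{lemma}

\begin{proof}
Write $p=p(\sigma)$. The map $t\mapsto\sigma(\tphi(t1))$ of $[0,1]$
into itself is multiplicative, hence nondecreasing. It fixes $0$ and
$1$ and takes $e^{-1}$ to $e^{-p}$, so it is $t\mapsto t^p$. By (F3),
$\rho(ta)=t\rho(a)$ for $t\in[0,1]$. Thus $\rho$ has a positively
homogeneous extension to $\A^+$. It satisfies $\rho(a)\le\|a\|$, and it
is increasing by Lemma~\ref{L:order}.

Let $a_1,a_2\in\A^+$ with $\rho(a_j)<1$. Choose $t>0$ with
$t(a_1+a_2)\in\EA$, and put
\[
b_j=\phi(ta_j),\qquad d=\phi(t(a_1+a_2)).
\]
Then $b_j\le d$ and $\sigma(b_j)<t^p$. By
Proposition~\ref{P:gauge}(i) there is $v\in\B^+$ with $v\ge b_1,b_2$
and $\sigma(v)<t^p$. Since $v$ need not be an effect, we modify it
before applying $\phi^{-1}$.

Choose $\delta$ with $\sigma(z)<\delta<1$ and a continuous
$h:[0,1]\to[0,1]$ with $h(\sigma(z))=1$ and $h=0$ on $[\delta,1]$. Put
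$g=h(z)\in E(\Gamma(\B))$ and $v'=gv+(1-g)d$. Then $v'\ge b_1,b_2$, and
$\sigma(v')=\sigma(v)$ because $\sigma(g)=1$. If $n\in\mathbb N$ is so
large that $\delta^n\|v\|\le1$, then
\[
z^nv'\le\delta^n\|v\|g+(1-g)\le1 .
\]
So $x=\phi^{-1}(z^nv')$ is defined. From
$z^nv'\ge z^nb_j=\phi(e^{-n}ta_j)$ we get $x\ge e^{-n}ta_j$, while
\[
\rho(x)^p=e^{-np}\sigma(v)<(e^{-n}t)^p .
\]
Thus $y=e^nx/t$ majorizes $a_1$ and $a_2$, and $\rho(y)<1$.
\end{proof}

\begin{proposition}\label{P:states}
There is a bijection $\sigma\mapsto\sigma'$ from the regular states of
$\B$ onto those of $\A$ such that $q(\sigma')=1/p(\sigma)$ and
\begin{equation}\label{E:states}
\sigma(\phi(a))=\sigma'(a)^{p(\sigma)}\qquad(a\in\EA).
\end{equation}
\end{proposition}

\begin{proof}
Let $\sigma$, $p=p(\sigma)$ and $\rho$ be as above. Since
$\phi(wa)=e^{-1}\phi(a)$, we have $\rho(wa)=e^{-1/p}\rho(a)$ for
$a\in\EA$. Fix $a_0\in\EA$ with $\rho(a_0)>0$. By
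Proposition~\ref{P:gauge}(ii), there are a pure state $\tau$ of $\A$
and $c>0$ with $c\tau\le\rho$ and $c\tau(wa_0)=\rho(wa_0)>0$. In
particular $\tau(a_0)>0$. We have
\[
e^{-1/p}\rho(a_0)=c\tau(w)\tau(a_0)\le\tau(w)\rho(a_0),
\]
so $\tau(w)\ge e^{-1/p}$. On the other hand, for all $n$,
\[
c\tau(w)^n\tau(a_0)=c\tau(w^na_0)\le e^{-n/p}\rho(a_0),
\]
so $\tau(w)\le e^{-1/p}$. Hence $\tau$ is regular and $q(\tau)=1/p$.

By Lemma~\ref{L:rho}, applied to $\phi^{-1}$ and $\tau$, the function
$\rho'(b)=\tau(\phi^{-1}(b))^p$ extends to a directed gauge on $\B^+$.
The inequality $c\tau\le\rho$ gives $c^p\rho'\le\sigma$. By
Proposition~\ref{P:gauge}(ii), $\rho'$ is the pointwise supremum of the
positive functionals which it dominates. Each of these is a multiple
of $\sigma$, because $\sigma$ is pure. Therefore $\rho'$ is a multiple
of $\sigma$. Both have supremum $1$ on $\EB$, so $\rho'=\sigma$.

This is \eqref{E:states} with $\sigma'=\tau$. That formula determines
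$\sigma'$, and the same construction for $\phi^{-1}$ gives the inverse
of $\sigma\mapsto\sigma'$.
\end{proof}

Next we show that noncommutativity forces the exponent to be $1$.

\begin{lemma}\label{L:one}
If $\sigma$ is a regular state of $\B$ with $p(\sigma)\ne1$, then
$\sigma$ and $\sigma'$ are characters. Moreover, $p$ satisfies
{\rm(E1)}.
\end{lemma}

\begin{proof}
Write $\tau=\sigma'$. By scaling and polarization, $\tau$ is a
character exactly when $\tau(a^2)=\tau(a)^2$ for all $a\in\EA$. Since
$\phi$ preserves squares, \eqref{E:states} shows that $\sigma$ is a
character if and only if $\tau$ is. Suppose that neither is, and choose
$a\in\EA$ with $\tau(a^2)\ne\tau(a)^2$. The probability measure $\mu$
on $[0,1]$ defined by $\tau(g(a))=\int g\,d\mu$ is not a point mass.
Hence there is $s\in\,]0,1[$ such that $\mu(\{s\})=0$ and
$\gamma=\mu(]s,1])$ lies in $]0,1[$.

Let $g_1,g_2:[0,1]\to[0,1]$ be continuous, with $g_1=0$ on $[0,s]$ and
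$g_2=0$ on $[s,1]$. The elements $a_1=g_1(a)$ and
$a_2=g_2(a)\circ u_\alpha$ belong to $\EA$, and
\[
0\le a_1\circ a_2\le g_1(a)\circ g_2(a)=0 .
\]
So $\phi(a_1)\circ\phi(a_2)=0$, and $\phi(a_1)+\phi(a_2)\le1$ by (F1).
Applying $\sigma$ gives
\[
\tau(a_1)^{p(\sigma)}+\tau(a_2)^{p(\sigma)}\le1 .
\]
Pass to the limit in $\alpha$, and then let $g_1,g_2$ increase to the
indicator functions of $]s,1]$ and $[0,s[$. We obtain
$\gamma^{p(\sigma)}+(1-\gamma)^{p(\sigma)}\le1$, whence
$p(\sigma)\ge1$. The same argument for $\phi^{-1}$ gives
$1/p(\sigma)=q(\tau)\ge1$. This proves the first assertion.

Put $k=z-e^{-1}$ and let $a,b,c\in\B$. Every regular state either
vanishes at $k$ or is a character, so it vanishes at
$k(a(bc)-b(ac))$. This element is zero by Lemma~\ref{L:norming}. Thus
$ka$ operator commutes with every element of $\B$, and by separate
weak* continuity it is central in $\B^{**}$. For any pure state
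$\sigma$, regular or not, (F3) now gives
\begin{equation}\label{E:char}
\sigma(k)\sigma(ab)=\sigma((ka)b)=\sigma(k)\sigma(a)\sigma(b).
\end{equation}
If $p(\sigma)\ne1$, then $\sigma(k)\ne0$, and $\sigma$ is a character.
\end{proof}

\begin{proposition}\label{P:J}
There is a Jordan isomorphism $J:\A\to\B$ such that
$\sigma(J(a))=\sigma'(a)$ for all $a\in\A$ and all regular states
$\sigma$ of $\B$.
\end{proposition}

\begin{proof}
For $0\le j<n$ put $g_{n,j}(t)=\min\{1,\max\{0,nt-j\}\}$. These
functions vanish at $0$. For $t\in[0,1]$ we have
$\sum_jg_{n,j}(t)=nt$, and at most one term differs from both $0$ and
$1$. Given $a\in\EA$, define
\[
b_n=\frac1n\sum_{j=0}^{n-1}\phi(g_{n,j}(a))\in\B .
\]
Let $\sigma$ be regular. If $p(\sigma)=1$, then
$\sigma(b_n)=\sigma'(a)$ by \eqref{E:states}. Otherwise $\sigma'$ is a
character, and
\[
\sigma(b_n)=\frac1n\sum_{j=0}^{n-1}g_{n,j}(\sigma'(a))^{p(\sigma)} .
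\]
In both cases $|\sigma(b_n)-\sigma'(a)|\le1/n$. By
Lemma~\ref{L:norming}, $(b_n)$ is a Cauchy sequence, and its limit $b$
satisfies $\sigma(b)=\sigma'(a)$ for all regular $\sigma$.

Since $\EA$ spans $\A$ and the regular states separate the points of
$\B$, for every $a\in\A$ there is exactly one $J(a)\in\B$ with the
stated property, and $J$ is linear. The same construction for
$\phi^{-1}$ gives the inverse of $J$. By Lemma~\ref{L:norming} for
$\phi$ and $\phi^{-1}$, the map $J$ is an isometric order isomorphism.
Hence so is $J^{**}$. It maps $E(\A^{**})$ onto $E(\B^{**})$ and
therefore preserves the largest effect $1$. By (F5), $J^{**}$, and with
it $J$, is a Jordan isomorphism.
\end{proof}

It remains to assemble these results.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Part (i) is Proposition~\ref{P:power}, and it implies the sufficiency
in (ii). Let $\phi$ be a sequential isomorphism, with $z,p,J$ as above.
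By Propositions~\ref{P:states} and~\ref{P:J},
\begin{equation}\label{E:form}
\sigma(\phi(a))=\sigma(J(a))^{p(\sigma)}
\qquad(a\in\EA,\ \sigma\text{ regular}).
\end{equation}
We check that $p$ is admissible. Condition (E1) holds by
Lemma~\ref{L:one}. Suppose that a nonempty open set $V\subset\Omega$
misses $\Omega_p$. By Lemma~\ref{L:ideal} there is a nonzero $b\in\I_p$
with $\hat b=0$ outside $V$. All regular states vanish at $b$, contrary
to Lemma~\ref{L:norming}. So $\Omega_p$ is dense.

Let $f\in E(C_0(\Omega))$ and write $f=\hat b$ with $b\in\EB$. By
\eqref{E:form}, the Gelfand transforms of $\phi(J^{-1}(b))$ and
$J(\phi^{-1}(b))$ extend $f^p$ and $f^{1/p}$, respectively.
Proposition~\ref{P:comm} gives (E2) and (E3). Now \eqref{E:form} says
that $\phi(a)=J(a)^p$.

Suppose that also $\phi(a)=J_1(a)^{p_1}$, where $J_1$ is a Jordan
isomorphism and $p_1$ is an admissible exponent given by $z_1$. The
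elements $\phi(e^{-1}a)$ and $z_1\phi(a)$ agree at all pure states
regular for $p_1$, so they are equal. Hence $z_1=z$ by
Lemma~\ref{L:center}. Then $J_1=J$, because the power map is
injective.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:lin}]
(i) Necessity is clear. If $\phi(\lambda a)=\lambda\phi(a)$ for all
$a$, then \eqref{E:form} gives $\lambda^{p(\sigma)}=\lambda$, so
$p(\sigma)=1$, for every regular $\sigma$. Thus $\phi(a)$ and $J(a)$
agree at all regular states, and they are equal.

(ii) If $\B$ has no nonzero associative closed ideal, then $b^p=b$ for
every admissible $p$ and every $b\in\EB$, by Theorem~\ref{T:main}(i).
Conversely, let $\I\neq0$ be such an ideal. Its weak* closure is an
associative direct summand of $\B^{**}$, so $\I$ consists of central
elements. Take a nonzero positive $k\in\I$. The element
$\exp(-1-k)$ of $E(\Gamma(\B))$ defines the exponent
$p(\sigma)=1+\sigma(k)$. As $ka$ is central for all $a\in\B$, identity
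\eqref{E:char} holds and gives (E1). Since $\log p$ is bounded, $p$ is
admissible. It is not identically $1$, so by the uniqueness in
Theorem~\ref{T:main}, the map $b\mapsto b^p$ does not extend to a
Jordan isomorphism.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:cstar}]
Passing to $\phi^{-1}$ if necessary, we may assume that the hypothesis
concerns the target algebra. The closed Jordan ideals in the
self-adjoint part of a $C^*$-algebra are the self-adjoint parts of its
closed two-sided ideals \cite{CivYoo}, and the associative ones
correspond to the commutative ones. So the first assertion follows
from Corollary~\ref{C:lin}(ii) by complexification.

A nonzero commutative closed ideal of a prime $C^*$-algebra is itself
prime, hence one-dimensional. It is then a direct summand, and thus
the whole algebra. So the first assertion applies to prime algebras of
dimension greater than one. Finally, a Jordan isomorphism onto a prime
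complex algebra is an isomorphism or an antiisomorphism \cite{Her}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:cont}]
Suppose that there are $\chi_n\in\Omega$ with $|\log p(\chi_n)|\ge n$.
By (E3), this sequence has a cluster point $\chi\in\Omega$, and
$\chi\notin\Omega_p$. By density and first countability, there is a
sequence $(\omega_n)$ in $\Omega_p$ converging to $\chi$ such that
$t_n=|\log p(\omega_n)|$ increases strictly to $\infty$. Take a bounded
continuous function $h$ on $[0,\infty[$ with $h(t_n)=(-1)^n$. Then
$h(|\log p|)$ has no continuous extension to $\Omega$, contrary to
(E2).

Thus, in view of (E1), all values of $p$ lie in some interval
$[1/M,M]$. For $a,b\in\EA$ we have
\[
\|\phi(a)-\phi(b)\|
=\sup_{\sigma\text{ pure}}
\bigl|\sigma(J(a))^{p(\sigma)}-\sigma(J(b))^{p(\sigma)}\bigr| .
\]
The assertion follows, since $J$ is isometric and $(s,t)\mapsto s^t$ is
uniformly continuous on $[0,1]\times[1/M,M]$.
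\end{proof}

\end{document}
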